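\documentclass[a4paper,leqno]{article}
\usepackage[a4paper,centering,vscale=0.77,hscale=0.77]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\HS}{\mathcal L_{HS}}
\newcommand{\sT}{\mathsf T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Degenerate Kolmogorov equations and signed Fokker-Planck flows\\
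for locally monotone SPDEs with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic evolution equations on Hilbert spaces with a singular,
locally monotone drift and a multiplicative noise of Lipschitz type, which may
degenerate in any way. We prove that total variation is non-increasing along
every signed measure solution of the Fokker-Planck equation that integrates the
coefficients and their local constants. As a consequence, the Kolmogorov
operator is essentially m-dissipative in $L^p(\mu)$ for every invariant measure
$\mu$ under which these quantities are $p$-integrable, and the exponent is
sharp. No ellipticity, differentiability, large dissipation or uniqueness of
$\mu$ is required. Applications include singular dissipative equations, the
Cahn-Hilliard equation with logarithmic potential and conservative noise, and
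the two-dimensional Navier-Stokes equations. The proof replaces estimates on
second derivatives of the flow by a gluing lemma for $C^{1,1}$ functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Many randomly forced models of phase separation and fluid dynamics take the form
\begin{equation}\label{spde}
\d u=(Au+f(u))\,\d t+B(u)\,\d W
\end{equation}
on a Hilbert space $H$, where $A$ is linear and $W$ is a cylindrical Wiener
process. The drift $f$ is often singular, and the noise is often multiplicative
and degenerate. For example, in the Allen-Cahn and Cahn-Hilliard equations with
the Flory-Huggins potential
\begin{equation}\label{Flog}
F(r)=\frac\theta2\left[(1+r)\ln(1+r)+(1-r)\ln(1-r)\right]-\frac{\theta_0}2r^2,
\end{equation}
the derivative $F'$ blows up at the pure phases $\pm1$, and the noise is
switched off there to keep the order parameter in its physical range.

The Kolmogorov operator of \eqref{spde} acts on smooth cylindrical functions by
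\[
L\varphi(x)=\tfrac12\Tr[B(x)^*D^2\varphi(x)B(x)]+(Ax+f(x),D\varphi(x))_H .
\]
If $\mu$ is an invariant measure, It\^o's formula shows that the generator of
the transition semigroup on $L^p(\mu)$ extends $L$. The basic question is
whether it is the \emph{closure} of $L$. Equivalently, one asks whether
\begin{equation}\label{kolm}
\alpha\varphi-L\varphi=g,\qquad \alpha>0,\quad g\in L^p(\mu),
\end{equation}
can be solved \`a la Friedrichs, that is, by a limit of classical solutions. A
positive answer means that the differential expression determines the semigroup,
and that identities proved for smooth functions extend to the whole domain of
the generator.

Scarpa and Zanella \cite{SZ} studied this question for the Allen-Cahn equation
with potential \eqref{Flog}. They assume that the noise coefficients are of
class $C^2$, and that the diffusion is so strong that any two solutions converge
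to each other. Their method is to regularise the coefficients and differentiate
the flow twice with respect to the initial datum. With multiplicative noise this
method meets a structural obstacle. Replacing a Lipschitz $B$ by a smooth
$B_\eps$ produces an error of size $\|B-B_\eps\|\,\|D^2\varphi_\eps\|$. Without
ellipticity one expects at best $\eps\cdot\eps^{-1}$, which does not vanish.

The purpose of this paper is to answer the question for a general class of
equations, under hypotheses of the kind used to prove pathwise uniqueness. In
their simplest form, these say that $A$ generates a contraction semigroup and
that, for some weight $\Theta(x)\ge 1+\|x\|_H+\|f(x)\|_H+\|B(x)\|_{HS}^2$, which
may take the value $+\infty$,
\[
\max\left\{(f(x)-f(y),x-y)_H,\ \|B(x)-B(y)\|_{HS}^2\right\}
\le(\Theta(x)+\Theta(y))\,\|x-y\|_H^2 .
\]
We prove two results.
\begin{itemize}
\item Every \emph{signed} measure solution of $\partial_tm_t=L^*m_t$ that
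integrates $\Theta$ satisfies $\|m_t\|_{TV}\le\|m_0\|_{TV}$
(Theorem~\ref{th:TV}). In particular, such solutions are unique.
\item For every $p\in[1,\infty)$ and every invariant measure $\mu$ with
$\Theta\in L^p(\mu)$, the closure of $L$ is the generator of the transition
semigroup on $L^p(\mu)$ (Theorem~\ref{th:core}). Integrability of $\Theta$ to a
power less than $p$ is not enough (Proposition~\ref{prop:sharp}).
\end{itemize}
The full hypotheses allow an Osgood modulus, monotonicity in a weaker norm, and
a noise that loses one derivative. For the Cahn-Hilliard equation with
conservative noise and $p=2$, the condition on $\mu$ is just that the mean
energy dissipation be finite. Two restrictions remain. The noise must be
Hilbert-Schmidt, so space-time white noise is not treated, and $f$ must take
values in the space in which it is monotone.

The main difficulty is the sign. By duality, \eqref{kolm} is solvable if the
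equation $L^*m=\alpha m$ has no nonzero solution $m=h\mu$ with
$h\in L^{p'}(\mu)$. For $p=1$ the density is bounded, and adding a multiple of
$\mu$ reduces the problem to nonnegative solutions of the Fokker-Planck
equation. These can be represented by stochastic processes. For $p>1$ there is
no such reduction. Moreover, uniqueness of trajectories does not in general
imply uniqueness of signed solutions, even without noise \cite{BG}.

We test $m_t$ against functions with a prescribed modulus of continuity and with
second differences bounded by a large constant $M$. One Euler step of
\eqref{spde}, of length $\tau$, takes us out of this class. A gluing lemma
brings us back at a cost of order $\tau$, \emph{uniformly in $M$}. This is the
bounded error $\eps\cdot\eps^{-1}$ again. The gain is that we only need to
dominate the Euler step on the support of $m_t^+$, and to stay below it on the
support of $m_t^-$. Up to a small mass, these two measures live on disjoint
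compact sets. Once $1/M$ is below the distance between the sets, monotonicity
makes the cost small on them, and the bounded error is paid only on the
remaining small mass.

For additive noise, essential m-dissipativity has a large literature. We mention
the monograph \cite{DP}, the papers \cite{DPR,BDP,SST} on singular and
variational dissipative equations, and \cite{BDPD,GM} on fluids in bounded
domains, where the viscosity is assumed large. Multiplicative noise is treated
in \cite{DPmult} under smoothness or nondegeneracy assumptions. For
\emph{probability} solutions of Fokker-Planck equations much more is known: see
\cite{BDRS} in infinite dimensions, and \cite{RZ,Tre,LM} for degenerate
equations in $\R^d$ via the superposition principle. Goldys, Nendel and
R\"ockner \cite{GNR} deduce from such results a weaker property than being a
core, which they call being a Markov core. For signed solutions in $\R^d$, the
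energy method of Le Bris and Lions \cite{LBL} requires bounds on a divergence
and on the gradient of the density in the directions of the noise. Cores in
$\R^d$ are classical for $C^2$ diffusion matrices \cite[Sec.~8.2]{EK}, and are
studied for Lipschitz coefficients by Da Prato and R\"ockner \cite{DPRcore}.

The closest predecessors of Theorem~\ref{th:TV} concern the case $B=0$,
$H=\R^d$: they are due to Ambrosio and Bernard \cite{AB} and to Seis
\cite{Seis}. We take from \cite{Seis}, which builds on \cite{CDL}, the idea of
measuring a signed solution by a Kantorovich norm with a very concave cost. The
last step of the gluing lemma is a version of Ilmanen's insertion lemma
\cite{Ber}, and its use of paraboloids and convex envelopes follows the
$C^{1,1}$ extension formulas of \cite{ALM}. Test functions with bounded Hessian
define Zolotarev's metric, whose duality theory is developed in \cite{BB}.

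Section~\ref{sec:frame} contains the setting and the assumptions.
Section~\ref{sec:FP} proves the contraction in total variation, and
Section~\ref{sec:kolm} applies it to the Kolmogorov equation. Examples are given
in Section~\ref{sec:appl}. Appendix~\ref{app} contains an approximation
argument.

\section{Mathematical framework}\label{sec:frame}

\subsection{Notation and setting}
Let $V\hookrightarrow H\simeq H^*\hookrightarrow V^*$ be separable real Hilbert
spaces with dense embeddings. The case $V=H=V^*$ is allowed. We write
$\|\cdot\|_*$ and $(\cdot,\cdot)_*$ for the norm and scalar product of $V^*$,
and $\ip\cdot\cdot$ for the duality between $V^*$ and $V$. We normalise the
norms so that $\|\cdot\|_*\le\|\cdot\|_H\le\|\cdot\|_V$. By reflexivity,
\begin{equation}\label{dual}
g\in H,\quad (g,h)_H\le\ell\|h\|_*\quad\forall\,h\in H
\qquad\Longrightarrow\qquad g\in V,\quad\|g\|_V\le\ell .
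\end{equation}

The process $W$ is cylindrical on a separable Hilbert space $U$ with orthonormal
basis $(e_k)_k$. The Hilbert-Schmidt norms of $\HS(U,H)$ and $\HS(U,V^*)$ are
denoted by $\|\cdot\|_{HS}$ and $\|\cdot\|_{HS,*}$, and $\|\cdot\|_1$ is the
trace norm on $H$. Recall that
\begin{equation}\label{trace}
\|GG^*-\hat G\hat G^*\|_1\le(\|G\|_{HS}+\|\hat G\|_{HS})\|G-\hat G\|_{HS}.
\end{equation}
The centred Gaussian measure on $H$ with covariance $Q$ is $N_Q$. For a finite
signed measure we write $m=m^+-m^-$ and $|m|=m^++m^-$.

\subsection{Assumptions}
Let $T>0$, and let
\[
f:[0,T]\times V\to V^*,\qquad B:[0,T]\times V\to\HS(U,H),\qquad
\Theta:[0,T]\times V\to[1,+\infty]
\]
be Borel maps. Conditions {\bf H2--H4} below are required for all $t$, but only
at points $x,y$ where $\Theta(t,\cdot)$ is finite. Singular coefficients are
included by setting $\Theta=+\infty$ outside their domain. We omit $t$ when it
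is fixed, and put $\Sigma:=\Theta(x)+\Theta(y)$.

\begin{description}
\item[H1] The operator $A$ generates a strongly continuous contraction semigroup
$(S_t)_{t\ge0}$ on $V^*$, which restricts to strongly continuous contraction
semigroups on $H$ and $V$. The adjoints of $A$ and $S_t$, acting on $V$, are
denoted by $A'$ and $S_t'$.

\item[H2] One has $\|x\|_*+\|f(x)\|_*+\|B(x)\|_{HS}^2\le\Theta(x)$. The term
$\|x\|_*$ may be omitted if $A=0$.

\item[H3] There is a continuous nondecreasing $\omega:[0,\infty)\to[0,\infty)$,
vanishing only at $0$ and with $\int_0^1\d r/\omega(r)=\infty$, such that
\[
2(f(x)-f(y),x-y)_*+\|B(x)-B(y)\|_{HS,*}^2\le\Sigma\,\|x-y\|_*\,\omega(\|x-y\|_*).
\]

\item[H4] For every $v\in V$ with $\|v\|_V\le1$ there is $G\in\HS(U,H)$,
depending on $t,x,y,v$, such that
\[
\|GG^*-B(y)B(y)^*\|_1\le\Sigma\|v\|_V,\qquad
\|B(x)-G\|_{HS,*}^2\le\Sigma\|x-y+v\|_* .
\]
\end{description}

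With $\omega(r)=r$, condition {\bf H3} is the usual local monotonicity.
Condition {\bf H4} is a weak form of Lipschitz continuity, as the next lemma
shows.

\begin{lemma}\label{lem:H4}
Assume {\bf H2}, and let $\kappa$ be a constant. In each of the following cases
{\bf H4} holds after multiplying $\Theta$ by a constant.
\begin{description}
\item[(a)] $V=H$ and
$\|B(x)B(x)^*-B(y)B(y)^*\|_1+\|B(x)-B(y)\|_{HS}^2\le\kappa\Sigma\|x-y\|_H$.
This inequality holds in particular if $\|B(x)-B(y)\|_{HS}^2\le\Sigma\|x-y\|_H^2$.
\item[(b)] $\|x\|_V\le\Theta(x)$, and $B(x)-B(y)=\Lambda(x-y)$ for a linear map
$\Lambda=\Lambda_{t,x,y}:V\to\HS(U,H)$ with
\[
\|\Lambda v\|_{HS}^2\le\kappa\Sigma\|v\|_V^2,\qquad
\|\Lambda v\|_{HS,*}^2\le\kappa\|v\|_H^2 .
\]
Such a map exists in particular if $B$ is Lipschitz for the norm of $H$,
uniformly in $t$.
\end{description}
\end{lemma}
\begin{proof}
(a) Take $G=B(x)$ if $\|x-y\|_H\le2\|v\|_H$. Otherwise take $G=B(y)$ and note
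that $\|x-y\|_H\le2\|x-y+v\|_H$. The last assertion follows from \eqref{trace}
and $\|B(x)\|_{HS}+\|B(y)\|_{HS}\le\sqrt{2\Sigma}$.

(b) Take $G=B(y)-\Lambda v$. The first inequality in {\bf H4} follows from
\eqref{trace}. With $h=x-y+v$ we have $B(x)-G=\Lambda h$, and
$\|\Lambda h\|_{HS,*}^2\le\kappa\|h\|_V\|h\|_*\le2\kappa\Sigma\|h\|_*$. For a
Lipschitz $B$ and $x\ne y$, use
$\Lambda v=(v,x-y)_H\|x-y\|_H^{-2}(B(x)-B(y))$.
\end{proof}

\subsection{Test functions and signed solutions}
Fix a core of $A'$. Let $\cE$ be the real linear span of the functions
$\cos\ip\cdot v$ and $\sin\ip\cdot v$, with $v$ in this core. It is an algebra,
and it is dense in $L^p(\mu)$ for every probability measure $\mu$ on $V$ and
every $p<\infty$. We set
\[
L_t^0\varphi(x):=\ip{f(t,x)}{D\varphi(x)}
+\tfrac12\Tr[B(t,x)^*D^2\varphi(x)B(t,x)],\qquad
L_t\varphi(x):=\ip x{A'D\varphi(x)}+L^0_t\varphi(x).
\]
By {\bf H2}, $|L_t\varphi|\le C_\varphi\Theta$ for $\varphi\in\cE$.

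\begin{definition}\label{def:sol}
A signed solution of the Fokker-Planck equation is a Borel family
$(m_t)_{t\in[0,T]}$ of finite signed measures on $V$ such that
\[
I:=\int_0^T\!\!\int_V\Theta(t,x)\,|m_t|(\d x)\,\d t<\infty
\]
and
\begin{equation}\label{FP}
\int_V\varphi\,\d m_t=\int_V\varphi\,\d m_0
+\int_0^t\!\!\int_VL_s\varphi\,\d m_s\,\d s
\qquad\forall\,t\in[0,T],\quad\forall\,\varphi\in\cE .
\end{equation}
\end{definition}

\section{The Fokker-Planck equation for signed measures}\label{sec:FP}

In this section we assume {\bf H1--H4}. For $\eps,\delta>0$ we define
\begin{equation}\label{cost}
c(r):=\int_0^r\frac{\eps\,\d s}{\omega(s)+\delta},\qquad \ell:=\frac\eps\delta .
\end{equation}
The function $c$ is increasing, concave, subadditive and of class $C^1$, with
$c'\le\ell$ and $c'\omega\le\eps$.

\subsection{A gluing lemma}
Write $\Delta_h^2\zeta(x):=\zeta(x+h)+\zeta(x-h)-2\zeta(x)$. For $M>0$, let
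$\cK$ be the set of functions $\zeta:V^*\to[0,1]$ such that
\begin{equation}\label{K}
|\zeta(x)-\zeta(y)|\le c(\|x-y\|_*),\qquad
|\Delta_h^2\zeta(x)|\le M\|h\|_H^2\qquad\forall\,x,y\in V^*,\ h\in H .
\end{equation}
This set is stable under translations and averages, and under composition with
$S_t$. The two conditions in \eqref{K} use different norms. This is why only
shifts that are small in $V$ appear in the next statement.

\begin{lemma}\label{lem:glue}
Let $J^+,J^-$ be disjoint sets. For $i\in J^+\cup J^-$ let $x_i\in V$,
$\zeta_i\in\cK$ and $\eta_i\ge0$. Suppose that
\begin{equation}\label{compat}
\zeta_i(z)-\zeta_j(\hat z)\le c(\|z-\hat z\|_*)+\eta_i+\eta_j
\end{equation}
whenever $i\in J^+$, $j\in J^-$, $\|z-x_i\|_V\le2\ell/M$ and
$\|\hat z-x_j\|_V\le2\ell/M$. Then there exists $\tilde\zeta\in\cK$ with
\[
\tilde\zeta(x_i)\ge\zeta_i(x_i)-\eta_i\quad\forall\,i\in J^+,\qquad
\tilde\zeta(x_j)\le\zeta_j(x_j)+\eta_j\quad\forall\,j\in J^- .
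\]
\end{lemma}
\begin{proof}
{\sc Step 1.} The functions $h\mapsto\frac M2\|h\|_H^2\pm\zeta_i(x_i+h)$ are
continuous and midpoint convex on $H$, hence convex. Taking subgradients at $0$,
we find $g_i,g_j\in H$ such that, for $z\in H$,
\begin{align*}
p_i(z)&:=\zeta_i(x_i)-\eta_i+(g_i,z-x_i)_H-\tfrac M2\|z-x_i\|_H^2
\le\zeta_i(z)-\eta_i, &&i\in J^+,\\
q_j(z)&:=\zeta_j(x_j)+\eta_j+(g_j,z-x_j)_H+\tfrac M2\|z-x_j\|_H^2
\ge\zeta_j(z)+\eta_j, &&j\in J^- .
\end{align*}
In particular $p_i\le1$ and $q_j\ge0$. Since $\zeta_i$ and $\zeta_j$ are
$\ell$-Lipschitz on $V^*$, \eqref{dual} gives $\|g_i\|_V,\|g_j\|_V\le\ell$.

{\sc Step 2.} We claim that
\begin{equation}\label{pq}
p_i(z)-q_j(\hat z)-c(\|z-\hat z\|_*)\le0\qquad\forall\,z,\hat z\in H .
\end{equation}
The left-hand side is weakly upper semicontinuous on $H\times H$ and tends to
$-\infty$ at infinity. So it has a maximum point $(z,\hat z)$. Comparing with
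$(z+sh,\hat z)$ and letting $s\downarrow0$, we get
\[
(g_i-M(z-x_i),h)_H\le\ell\|h\|_*\qquad\forall\,h\in H .
\]
By \eqref{dual} and Step 1, $\|z-x_i\|_V\le2\ell/M$. In the same way
$\|\hat z-x_j\|_V\le2\ell/M$. Step 1 and \eqref{compat} now show that the
maximum is nonpositive.

{\sc Step 3.} For $x\in V^*$ set
\[
\underline u(x):=0\vee\sup_{i\in J^+,\,z\in H}\left[p_i(z)-c(\|x-z\|_*)\right],
\qquad
\overline u(x):=1\wedge\inf_{j\in J^-,\,z\in H}\left[q_j(z)+c(\|x-z\|_*)\right].
\]
By \eqref{pq} and subadditivity, $0\le\underline u\le\overline u\le1$, and
$\overline u$ satisfies the first condition in \eqref{K}. Shifting $z$ together
with $x$, we see that
\[
\Delta_h^2\underline u\ge-M\|h\|_H^2,\qquad
\Delta_h^2\overline u\le M\|h\|_H^2\qquad\forall\,h\in H .
\]

Let $\mathcal U$ be the family of all real functions $u\le\overline u$ on $V^*$
with $\Delta_h^2u\ge-M\|h\|_H^2$ for every $h\in H$, and let $\tilde\zeta$ be
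its pointwise supremum. Then $\tilde\zeta\in\mathcal U$ and
$\underline u\le\tilde\zeta\le\overline u$. For $k\in V^*$ and $h\in H$, the
two properties of $\overline u$ show that
\[
\tilde\zeta(\cdot+k)-c(\|k\|_*)\qquad\text{and}\qquad
\tfrac12\big[\tilde\zeta(\cdot+h)+\tilde\zeta(\cdot-h)-M\|h\|_H^2\big]
\]
belong to $\mathcal U$. Hence both lie below $\tilde\zeta$, which proves that
$\tilde\zeta\in\cK$. Finally, $\tilde\zeta(x_i)\ge\underline u(x_i)\ge p_i(x_i)$
and $\tilde\zeta(x_j)\le\overline u(x_j)\le q_j(x_j)$.
\end{proof}

\subsection{Euler steps and regularisation}
For $b\in V^*$, $G\in\HS(U,H)$ and $\tau>0$, the Euler step with frozen
coefficients is
\[
\sT_\tau^{b,G}\zeta(z):=\E\,\zeta(z+\tau b+GW(\tau)),\qquad z\in V^* .
\]
It maps $\cK$ into itself. Each of the two conditions in \eqref{K} gives a way
to compare Euler steps.

\begin{lemma}\label{lem:euler}
Let $\zeta\in\cK$. If $r:=\|z-\hat z\|_*>0$, then
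\begin{equation}\label{sync}
\sT_\tau^{b,G}\zeta(z)-\sT_\tau^{\hat b,\hat G}\zeta(\hat z)
\le c(r)+\frac{\tau c'(r)}{2r}
\left[2(b-\hat b,z-\hat z)_*+\|G-\hat G\|_{HS,*}^2+\tau\|b-\hat b\|_*^2\right].
\end{equation}
Moreover, for every $z\in V^*$,
\begin{equation}\label{freeze}
|\sT_\tau^{b,G}\zeta(z)-\sT_\tau^{\hat b,\hat G}\zeta(z)|
\le\tau\ell\|b-\hat b\|_*+\frac{\tau M}2\|GG^*-\hat G\hat G^*\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
For $s\ge0$ we have
$c(s)\le c(r)+c'(r)(s-r)\le c(r)+\frac{c'(r)}{2r}(s^2-r^2)$. Apply this with
$s=\|z-\hat z+\tau(b-\hat b)+(G-\hat G)W(\tau)\|_*$ and take expectations to get
\eqref{sync}.

For \eqref{freeze}, the change of $b$ costs at most $\tau\ell\|b-\hat b\|_*$.
By symmetry of Gaussian measures, $|\zeta*N_P-\zeta|\le\frac M2\Tr P$ for all
$\zeta\in\cK$ and all nonnegative trace class $P$. Put $Q=\tau GG^*$,
$\hat Q=\tau\hat G\hat G^*$ and
\[
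\tilde Q:=Q+(\hat Q-Q)^+=\hat Q+(Q-\hat Q)^+ .
\]
Then $\zeta*N_Q$ and $\zeta*N_{\hat Q}$ differ from $\zeta*N_{\tilde Q}$ by at
most $\frac M2\Tr(\hat Q-Q)^+$ and $\frac M2\Tr(Q-\hat Q)^+$, respectively. The
two traces add up to $\|Q-\hat Q\|_1$.
\end{proof}

Functions in $\cK$ need not be twice differentiable. We therefore convolve them
with a measure that has small support and is compatible with $S_t$. Let $V_0$ be
a countable dense subset of $V$, and let $(t_n,v_n)_n$ enumerate
$(\mathbb Q\cap[0,T])\times V_0$. Choose $a_n>0$ with
$\sum_na_n\|v_n\|_V\le\ell/M$, and independent random variables $\xi_n$ with a
common density in $C_c^\infty(-1,1)$. For $t\in[0,T]$ set
\[
Z_t:=\sum_{n:\,t_n\le t}a_n\xi_nS_{t-t_n}v_n,\qquad
\cK_t:=\{\E\,\zeta(\cdot+Z_t):\zeta\in\cK\}\subset\cK .
\]
Then $\|Z_t\|_V\le\ell/M$. For $s\le t$, the variable $Z_t-S_{t-s}Z_s$ is
independent of $Z_s$. Averaging over it first, we obtain
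\begin{equation}\label{inv}
\varphi\in\cK_t\quad\Longrightarrow\quad\varphi\circ S_{t-s}\in\cK_s .
\end{equation}

\begin{lemma}\label{lem:smooth}
Every $\varphi\in\cK_t$ is of class $C^2$ on each finite-dimensional subspace
of $H$. Its derivatives are given by maps $D\varphi:V^*\to V$ and
$D^2\varphi:V^*\to\mathcal L(H)$, bounded by $\ell$ and $M$, such that
$\ip k{D\varphi(x)}$ and $(D^2\varphi(x)h,\hat h)_H$ are jointly continuous in
$x,k\in V^*$ and $h,\hat h\in H$. Furthermore, the function
\[
\mathcal R_\tau(b,G):=\sup_{t\in[0,T],\ \varphi\in\cK_t,\ z\in V^*}
\left|\frac{\sT_\tau^{b,G}\varphi(z)-\varphi(z)}\tau-\ip b{D\varphi(z)}
-\frac12\Tr[G^*D^2\varphi(z)G]\right|
\]
is continuous, is bounded by $2\ell\|b\|_*+M\|G\|_{HS}^2$, and tends to $0$
pointwise as $\tau\downarrow0$.
\end{lemma}
\begin{proof}
{\sc Step 1.} Let $J$ be a finite set of indices with $t_n\le t$. The function
\begin{equation}\label{slice}
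\R^J\ni(s_n)\longmapsto\varphi\Big(x+\sum_{n\in J}s_nS_{t-t_n}v_n\Big)
\end{equation}
is a convolution with the smooth density of $(-a_n\xi_n)_{n\in J}$. So it is
smooth, and each of its derivatives is bounded and Lipschitz in $x\in V^*$, with
constants independent of $t$ and $\varphi$.

The span $Y_t$ of the vectors $S_{t-t_n}v_n$, $t_n\le t$, is dense in $V$,
hence in $H$ and $V^*$. By \eqref{K}, the first and second derivatives of
$\varphi$ along $Y_t$ are bounded by $\ell\|k\|_*$ and
$M\|h\|_H\|\hat h\|_H$. They extend by density to $D\varphi(x)\in V$ and
$D^2\varphi(x)\in\mathcal L(H)$, with the stated continuity. The identities
\[
\varphi(x+h)-\varphi(x)=\int_0^1\ip h{D\varphi(x+sh)}\,\d s,\quad
\ip{\hat h}{D\varphi(x+h)-D\varphi(x)}=\int_0^1(D^2\varphi(x+sh)h,\hat h)_H\,\d s
\]
extend from $h,\hat h\in Y_t$ to $h,\hat h\in H$. This proves the $C^2$
regularity.

{\sc Step 2.} The expression inside the supremum vanishes at $(b,G)=(0,0)$. By
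\eqref{freeze}, replacing $(b,G)$ by $(\hat b,\hat G)$ changes it by at most
\begin{equation}\label{equi}
2\ell\|b-\hat b\|_*+M\|GG^*-\hat G\hat G^*\|_1 .
\end{equation}
This gives the continuity and the bound. It also reduces the convergence to the
case where $b,Ge_1,\dots,Ge_N\in V_0$ and $Ge_k=0$ for $k>N$.

Take a finite rational grid in $[0,T]$ containing $0$. Given $t$, let $s\le t$
be the last grid point, and put $(\hat b,\hat G)=(S_{t-s}b,S_{t-s}G)$. If the
grid is fine, \eqref{equi} is as small as we wish, uniformly in $t$. The
vectors $\hat b,\hat Ge_1,\dots,\hat Ge_N$ are directions as in \eqref{slice},
with indices in a finite set that does not depend on $t$. By Taylor's formula,
the expression at $(\hat b,\hat G)$ is $O(\sqrt\tau)$, uniformly in
$t,\varphi,z$.
\end{proof}

\subsection{Contraction in total variation}
Let $(m_t)$ be a signed solution, and define
\[
\mathcal N(t):=\sup_{\varphi\in\cK_t}\int_V\varphi\,\d m_t .
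\]
The following estimate is the heart of the proof. Its point is that the error
$\eta$ is small and does not depend on $M$.

\begin{proposition}\label{prop:step}
Fix $\eps,\delta>0$. There exist $M_0,\tau_0>0$ and a Borel function
$\eta:[0,T]\times V\to[0,+\infty]$ with
\begin{equation}\label{eta}
\int_0^T\!\!\int_V\eta(t,x)\,|m_t|(\d x)\,\d t\le\eps(I+1)
\end{equation}
and the following property. If $M\ge M_0$ and $\tau\le\tau_0$, then for almost
every $t$ and every $\varphi\in\cK_t$,
\begin{equation}\label{step}
\int_V\sT_\tau^{f(t,x),B(t,x)}\varphi(x)\,m_t(\d x)
\le\mathcal N(t)+\tau\int_V\eta(t,x)\,|m_t|(\d x).
\end{equation}
\end{proposition}
\begin{proof}
{\sc Step 1: choice of $\eta$.} Let $\mathbf m:=m_t(\d x)\,\d t$, so that
$|\mathbf m|=|m_t|(\d x)\,\d t$. By the Hahn decomposition there are disjoint
Borel sets $X^\pm\subset\{\Theta<\infty\}$ whose sections $X_t^\pm$ carry
$m_t^\pm$ for almost every $t$. Choose $R$ with
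$10\ell\int_{\{\Theta>R\}}\Theta\,\d|\mathbf m|\le\eps/2$. By inner regularity,
choose compact sets $C^\pm\subset X^\pm\cap\{\Theta\le R\}$ such that
$C:=C^+\cup C^-$ satisfies
$10\ell R\,|\mathbf m|(\{\Theta\le R\}\setminus C)\le\eps/2$. Then \eqref{eta}
holds for
\[
\eta:=\eps\Theta+10\ell\,(\Theta\vee R)\,\mathbf 1_{([0,T]\times V)\setminus C}.
\]
The sets $C^\pm$ are also compact and disjoint in $[0,T]\times V^*$. Hence there
is $r_*\in(0,1)$ such that $r_*\le\|x-y\|_*\le1/r_*$ whenever $(t,x)\in C^+$ and
$(t,y)\in C^-$.

The function $r\omega(r)$ is positive and uniformly continuous on compact
subsets of $(0,\infty)$. So we can fix $M_0\ge12\ell/r_*$ and $\tau_0>0$ such
that
\begin{equation}\label{M0}
r_0\,\omega(r_0)+\frac{12\ell}{M_0}+2R\tau_0\le2r\,\omega(r)
\qquad\text{if } r_0\in[r_*,1/r_*] \text{ and } |r-r_0|\le\frac{6\ell}{M_0}.
\end{equation}

{\sc Step 2: a two-point estimate.} Fix $t$, $M\ge M_0$, $\tau\le\tau_0$ and
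$\zeta\in\cK$, and write $\zeta_x:=\sT_\tau^{f(x),B(x)}\zeta\in\cK$. Let
$x\in X_t^+$ and $y\in X_t^-$, and let $\|z-x\|_V\le3\ell/M$ and
$\|\hat z-y\|_V\le3\ell/M$. With $r:=\|z-\hat z\|_*$, we claim that
\begin{equation}\label{two}
\zeta_x(z)-\zeta_y(\hat z)\le c(r)+\tau\eta(x)+\tau\eta(y).
\end{equation}
Write $z-\hat z=x-y+v$, so that $\|v\|_V\le6\ell/M\le r_*/2$.

Suppose first that $(t,x)$ and $(t,y)$ both lie in $C$. Then $r>0$ and
$\|f(x)-f(y)\|_*\le\Sigma\le2R$. Put $r_0=\|x-y\|_*$. By {\bf H3} and
\eqref{M0}, the bracket in \eqref{sync} is at most
\[
\Sigma\Big[r_0\,\omega(r_0)+\frac{12\ell}M+2R\tau\Big]\le2\Sigma\,r\,\omega(r).
\]
Since $c'\omega\le\eps$, we get
$\zeta_x(z)-\zeta_y(\hat z)\le c(r)+\tau\eps\Sigma$, which implies \eqref{two}.

Suppose now that one of the two points lies outside $C$. Then
$5\ell\Sigma\le\eta(x)+\eta(y)$. Let $G$ be given by {\bf H4} for this $v$. By
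\eqref{sync},
\[
\zeta_x(z)-\sT_\tau^{f(x),G}\zeta(\hat z)
\le c(r)+\frac{\tau\ell}{2r}\,\Sigma r=c(r)+\frac{\tau\ell\Sigma}2 .
\]
The resulting bound also holds for $r=0$, because then $G=B(x)$ and $z=\hat z$.
By \eqref{freeze},
\[
\sT_\tau^{f(x),G}\zeta(\hat z)-\zeta_y(\hat z)
\le\tau\ell\Sigma+\frac{\tau M}2\,\Sigma\,\frac{6\ell}M=4\tau\ell\Sigma .
\]
The constant $M$ has cancelled, and adding the two bounds gives \eqref{two}.

{\sc Step 3: gluing.} Let $\varphi=\E\,\zeta(\cdot+Z_t)$. Put
$J^\pm:=X_t^\pm\times\{k\in V:\|k\|_V\le\ell/M\}$, and for $i=(x,k)$ set
\[
x_i:=x+k,\qquad\zeta_i:=\zeta_x,\qquad\eta_i:=\tau\eta(x).
\]
By \eqref{two}, Lemma~\ref{lem:glue} applies and gives some
$\tilde\zeta\in\cK$. Take $k=Z_t$ in its conclusion and average. Since
convolutions commute, $\tilde\varphi:=\E\,\tilde\zeta(\cdot+Z_t)\in\cK_t$
satisfies
\[
\pm\left(\sT_\tau^{f(x),B(x)}\varphi(x)-\tilde\varphi(x)\right)\le\tau\eta(x)
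\qquad\forall\,x\in X_t^\pm .
\]
Integrate against $m_t^\pm$, add, and use
$\int_V\tilde\varphi\,\d m_t\le\mathcal N(t)$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{th:TV}
Assume {\bf H1--H4}. Every signed solution in the sense of
Definition~\ref{def:sol} satisfies
\[
m_t^+(V)\le m_0^+(V),\qquad m_t^-(V)\le m_0^-(V)\qquad\forall\,t\in[0,T].
\]
In particular, there is at most one signed solution with a given initial datum,
and it is nonnegative if the datum is.
\end{theorem}
\begin{proof}
{\sc Step 1.} Fix $\eps,\delta$, and take $\eta$, $M\ge M_0$ and $\tau\le\tau_0$
as in Proposition~\ref{prop:step}. We show that
\begin{equation}\label{Nbound}
\mathcal N(t)\le m_0^+(V)+\eps(I+1)\qquad\forall\,t\in[0,T].
\end{equation}
Let $\varphi\in\cK_t$ and $\varphi_s:=\varphi\circ S_{t-s}$, which belongs to
$\cK_s$ by \eqref{inv}. By Lemma~\ref{lem:mild}, the function
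$y(s):=\int_V\varphi_s\,\d m_s$ is absolutely continuous on $[0,t]$, with
$y'(s)=\int_VL_s^0\varphi_s\,\d m_s$. In particular,
$\mathcal N\le m_0^+(V)+(\ell+M)I$ on $[0,T]$. Set
\[
\beta(s):=\int_0^s\!\!\int_V\big[\eta+\mathcal R_\tau(f,B)\big](r,x)\,|m_r|(\d x)\,\d r,
\qquad
\mathcal N^*:=\sup_{s\in[0,T]}\big(\mathcal N(s)-\beta(s)\big).
\]
Then $\mathcal N(0)\le\mathcal N^*<\infty$. By the definition of
$\mathcal R_\tau$ and by \eqref{step}, for almost every $s\le t$,
\[
(y-\beta)'(s)\le\frac{\mathcal N(s)-y(s)}\tau
\le\frac{\mathcal N^*-(y-\beta)(s)}\tau .
\]
Since $y(0)\le\mathcal N(0)$, integration gives
\[
\mathcal N^*-\Big(\int_V\varphi\,\d m_t-\beta(t)\Big)
\ge e^{-t/\tau}(\mathcal N^*-y(0))\ge e^{-T/\tau}(\mathcal N^*-\mathcal N(0)).
\]
The infimum of the left-hand side over $t$ and $\varphi\in\cK_t$ is zero. Hence
$\mathcal N^*=\mathcal N(0)\le m_0^+(V)$, so that
$\mathcal N(t)\le m_0^+(V)+\beta(T)$. Now let $\tau\downarrow0$. By
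Lemma~\ref{lem:smooth}, $\mathcal R_\tau(f,B)$ tends to $0$ and is dominated by
$(2\ell+M)\Theta$. Thus \eqref{Nbound} follows from \eqref{eta}.

{\sc Step 2.} Let $g=\psi(\ip\cdot{k_1},\dots,\ip\cdot{k_n})$, with $k_i\in V$,
$\psi\in C_b^\infty(\R^n)$ and $0\le\psi\le1$. Let $\lambda>0$ be a Lipschitz
constant for $g$ on $V^*$. Given $\eps$, the divergence of
$\int_0\d r/\omega(r)$ lets us choose $\delta$ with $c(1/\lambda)\ge1$. By
concavity, $c(r)\ge1\wedge\lambda r$. Hence $g\in\cK$ for all large $M$. Since
$|\E\,g(\cdot+Z_t)-g|\le\lambda\ell/M$, estimate \eqref{Nbound} yields
\[
\int_Vg\,\d m_t\le m_0^+(V)+\eps(I+1)+\frac{\lambda\ell}M\,|m_t|(V).
\]
Let $M\to\infty$ and then $\eps\to0$. Cylindrical sets generate the Borel
$\sigma$-algebra of $V$, so the supremum of the left-hand side over $g$ is
$m_t^+(V)$. The bound on $m_t^-$ follows by considering $(-m_t)$, and uniqueness
follows by linearity.
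\end{proof}

\section{Analysis of the Kolmogorov equation}\label{sec:kolm}

From now on $f$, $B$ and $\Theta$ are independent of time, unless stated
otherwise, and we write $L$ for $L_t$. We continue to assume {\bf H1--H4}.

\subsection{The Kolmogorov operator}
We call a probability measure $\mu$ on $V$ \emph{infinitesimally invariant} if
$\Theta\in L^1(\mu)$ and $\int_VL\varphi\,\d\mu=0$ for all $\varphi\in\cE$. The
next lemma is standard, see \cite{Eb}; we include the short proof.

\begin{lemma}\label{lem:diss}
Let $p\in[1,\infty)$, and let $\mu$ be infinitesimally invariant with
$\Theta\in L^p(\mu)$. Then $(L,\cE)$ is a well defined, densely defined and
dissipative operator on $L^p(\mu)$.
\end{lemma}
\begin{proof}
Put $\Gamma(\varphi,\psi):=(B^*D\varphi,B^*D\psi)_U$. Since $\cE$ is an algebra,
\[
\int_V\big(\varphi L\psi+\psi L\varphi+\Gamma(\varphi,\psi)\big)\,\d\mu=0
\qquad\forall\,\varphi,\psi\in\cE .
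\]
If $\varphi=0$ $\mu$-a.e., the choice $\psi=\varphi$ gives $B^*D\varphi=0$
$\mu$-a.e., and then a general $\psi$ gives $L\varphi=0$ $\mu$-a.e. So $L$ is
well defined on equivalence classes. Similarly,
\[
\int_V\chi'(\varphi)L\varphi\,\d\mu
=-\frac12\int_V\chi''(\varphi)\Gamma(\varphi,\varphi)\,\d\mu
\]
for polynomials $\chi$, hence for $\chi\in C^2(\R)$. Taking
$\chi(r)=(r^2+s)^{p/2}$ and letting $s\downarrow0$, we obtain
$\int_V|\varphi|^{p-1}\operatorname{sign}(\varphi)L\varphi\,\d\mu\le0$.
\end{proof}

\subsection{Well posedness \`a la Friedrichs}
The range condition does not require any invariance.

\begin{proposition}\label{prop:range}
Let $\alpha>0$. If $m$ is a finite signed measure with $\Theta\in L^1(|m|)$ and
$\int_V(\alpha\varphi-L\varphi)\,\d m=0$ for all $\varphi\in\cE$, then $m=0$.
Consequently, $(\alpha-L)\cE$ is dense in $L^p(\mu)$ for every
$p\in[1,\infty)$ and every probability measure $\mu$ with $\Theta\in L^p(\mu)$.
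\end{proposition}
\begin{proof}
The family $m_t=e^{\alpha t}m$ is a signed solution. Theorem~\ref{th:TV} gives
$e^{\alpha T}|m|(V)\le|m|(V)$, so $m=0$. If $h\in L^{p'}(\mu)$ annihilates
$(\alpha-L)\cE$, then $m=h\mu$ integrates $\Theta$ by H\"older's inequality.
Hence $h=0$.
\end{proof}

By a transition semigroup of \eqref{spde} we mean a Markov semigroup
$P_t\varphi(x)=\E\varphi(u(t;x))$, where $u(\cdot\,;x)$ starts at $x$ and
satisfies \eqref{spde} when tested against elements of $D(A')$.

\begin{theorem}\label{th:core}
Assume {\bf H1--H4}. Let $p\in[1,\infty)$, and let $\mu$ be a probability
measure on $V$ with $\Theta\in L^p(\mu)$.
\begin{description}
\item[(i)] If $\mu$ is infinitesimally invariant, then the closure $\overline L$
of $(L,\cE)$ generates a strongly continuous contraction semigroup on
$L^p(\mu)$. No other extension of $(L,\cE)$ generates a strongly continuous
semigroup. For every $\alpha>0$ and $g\in L^p(\mu)$, there is a unique
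$\varphi\in L^p(\mu)$ for which some sequence $(\varphi_n)\subset\cE$ satisfies
\[
\varphi_n\to\varphi,\qquad\alpha\varphi_n-L\varphi_n\to g\qquad\text{in }L^p(\mu).
\]
\item[(ii)] If $\mu$ is invariant for a transition semigroup $P$ of
\eqref{spde}, then $\mu$ is infinitesimally invariant, and $\overline L$ is the
generator of $P$ on $L^p(\mu)$.
\end{description}
\end{theorem}
\begin{proof}
(i) By Lemma~\ref{lem:diss}, Proposition~\ref{prop:range} and the
Lumer-Phillips theorem, $\overline L$ generates a contraction semigroup. A
generator extending $L$ also extends $\overline L$, and the two resolvent sets
intersect, so the operators coincide. The last assertion says that
$\varphi=(\alpha-\overline L)^{-1}g$.

(ii) By invariance, $P_t$ is a contraction on $L^p(\mu)$, and
$\E\int_0^t\Theta(u(s;x))\,\d s<\infty$ for $\mu$-a.e.\ $x$. It\^o's formula
then gives
\[
P_t\varphi=\varphi+\int_0^tP_sL\varphi\,\d s\quad\mu\text{-a.e.},\qquad\varphi\in\cE .
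\]
Integrating against $\mu$ shows infinitesimal invariance. The same identity
shows that $P$ is strongly continuous on $\cE$, hence on $L^p(\mu)$, and that
its generator extends $L$. Now apply (i).
\end{proof}

\subsection{Sharpness}
The following example belongs to the family of one-dimensional singular
diffusions studied in \cite{Eb}.

\begin{proposition}\label{prop:sharp}
Let $1\le q<p<\infty$. There are coefficients on $V=H=\R$ satisfying
{\bf H1--H4}, with $B$ constant, and an infinitesimally invariant $\mu$ with
$f\in L^p(\mu)$ and $\Theta\in L^q(\mu)$, such that $(\alpha-L)\cE$ is not dense
in $L^p(\mu)$ for some $\alpha>0$.
\end{proposition}
\begin{proof}
Choose $\gamma$ with $\max\{2q,p\}<\gamma+1<2p$, so that $\gamma>1$. Let $A=0$
and
\[
L\varphi=\varphi''+\Big(\frac\gamma x-x\Big)\varphi',\qquad
\mu(\d x)=C_\gamma|x|^\gamma e^{-x^2/2}\,\d x,\qquad
\Theta(x)=C(1+|x|+x^{-2}).
\]
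Since $2(f(x)-f(y))(x-y)\le\gamma(x^{-2}+y^{-2})(x-y)^2$, conditions
{\bf H1--H4} hold. The measure $\mu$ is infinitesimally invariant, and
$f\in L^p(\mu)$, $\Theta\in L^q(\mu)$. Integration by parts gives
\[
\int_\R L\varphi\;xe^{-x^2/2}\,\d x=(\gamma-1)\int_\R\varphi'e^{-x^2/2}\,\d x
=(\gamma-1)\int_\R\varphi\;xe^{-x^2/2}\,\d x .
\]
So $h(x)=x|x|^{-\gamma}$ annihilates $(\gamma-1-L)\cE$. It belongs to
$L^{p'}(\mu)$ because $\gamma+1<2p$.
\end{proof}

\section{Applications}\label{sec:appl}

In all examples $\omega(r)=r$, and $C$ denotes a sufficiently large constant.

\subsection{Singular dissipative equations}
Lemma~\ref{lem:H4}(a) immediately gives the following.

\begin{corollary}\label{cor:diss}
Let $V=H$, and let $A$ generate a strongly continuous contraction semigroup.
Let $\cO\subset H$ be Borel, let $B:\cO\to\HS(U,H)$ be Lipschitz, and let
$f:\cO\to H$ be Borel with $(f(x)-f(y),x-y)_H\le K\|x-y\|_H^2$. Then
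Theorems~\ref{th:TV} and~\ref{th:core} apply with
\[
\Theta(x)=C\big(1+\|x\|_H+\|f(x)\|_H+\|B(x)\|_{HS}^2\big)\quad\text{on }\cO,
\qquad\Theta=+\infty\quad\text{elsewhere}.
\]
\end{corollary}

No smoothing by $A$ is needed, so the corollary covers wave and Schr\"odinger
equations with Lipschitz coefficients, as well as parabolic systems.

The Allen-Cahn equation of \cite{SZ} is the case $A=\nu\Delta$, $f=-F'$ and
$\cO=\{x\in L^2(D):|x|<1\text{ a.e.},\ F'(x)\in L^2(D)\}$. By
\cite[Prop.~3.5]{SZ}, every invariant measure satisfies
$\int\|F'(x)\|_H^2\,\mu(\d x)<\infty$. Hence $\cE$ is a core in $L^2(\mu)$ for
every $\nu>0$ and every invariant $\mu$, without the $C^2$ assumption on the
noise made in \cite[Sec.~4]{SZ}. We do not use the limit argument of
\cite[Prop.~4.4]{SZ}. That argument bounds the trace error by the square of
$\|B-B_{\lambda,n}\|_{HS}$, whereas the identity it starts from gives only the
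first power.

\subsection{The Cahn-Hilliard equation with conservative noise}
On $\mathbb T^d=(\R/2\pi\mathbb Z)^d$, $d\le3$, consider
\begin{equation}\label{CH}
\d u=\Delta\vartheta(u)\,\d t+\sum_k\dv[g_k(\cdot,u)]\,\d W_k,\qquad
\vartheta(u):=-\Delta u+F'(u).
\end{equation}
We assume that $F\in C^2(-1,1)$ with $F''\ge-K$, as for \eqref{Flog}, and that
$g_k\in C^2(\mathbb T^d\times[-1,1];\R^d)$ with $\sum_k\|g_k\|_{C^2}^2<\infty$.
Well-posedness of equations of this type, for coefficients that degenerate at
$\pm1$, is studied by Di Primio, Grasselli and Scarpa \cite{DGS}.

The mean $\bar u\in(-1,1)$ is conserved, and we identify $u$ with $u-\bar u$.
Let $H$ and $V$ be the zero-mean subspaces of $L^2$ and $H^1$, with
$\|v\|_V=\|\nabla v\|_{L^2}$. We take $A=0$, and $f=\Delta\vartheta$ on
\[
\cO:=\{u\in(\bar u+H)\cap H^2:\ |u|<1\text{ a.e.},\ \vartheta(u)\in H^1\}.
\]
Thus $\|f(u)\|_*=\|\nabla\vartheta(u)\|_{L^2}$, whose square is the dissipation
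term in the free energy balance.

\begin{corollary}\label{cor:CH}
Theorems~\ref{th:TV} and~\ref{th:core} apply to \eqref{CH} with
$\Theta=C(1+\|\nabla\vartheta\|_{L^2})$ on $\cO$ and $\Theta=+\infty$ elsewhere.
In particular, $\cE$ is a core in $L^2(\mu)$ for every invariant measure on
$\cO$ with $\int\|\nabla\vartheta(u)\|_{L^2}^2\,\mu(\d u)<\infty$.
\end{corollary}
\begin{proof}
Let $u\in\cO$. The function $r\mapsto F'(r)+Kr$ is nondecreasing. Truncating it
and integrating by parts, we find $(-\Delta u,F'(u)+Ku)_{L^2}\ge0$. Therefore
\[
\|\Delta u\|_{L^2}^2\le\|\nabla\vartheta(u)\|_{L^2}\|\nabla u\|_{L^2}
+K\|\nabla u\|_{L^2}^2 .
\]
We have $\|\nabla u\|_{L^2}\le\|\Delta u\|_{L^2}$. Since $|u|\le1$, the
Gagliardo-Nirenberg inequality also gives
$\|\nabla u\|_{L^4}^2\le C\|\Delta u\|_{L^2}$. Hence
\begin{equation}\label{CHest}
\|\nabla u\|_{L^4}^2\le C\big(1+\|\nabla\vartheta(u)\|_{L^2}\big).
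\end{equation}
As $\|B(u)\|_{HS}^2\le C(1+\|\nabla u\|_{L^2}^2)$, this proves {\bf H2} and
$\|u\|_V\le\Theta(u)$.

For $u_1,u_2\in\cO$ and $w=u_1-u_2$, set
\[
(\Lambda v)e_k:=\dv(\gamma_kv),\qquad
\gamma_k:=\int_0^1\partial_rg_k(\cdot,u_2+sw)\,\d s .
\]
Then $\Lambda w=B(u_1)-B(u_2)$ and $\|\Lambda v\|_{HS,*}^2\le C\|v\|_H^2$. Since
$V\hookrightarrow L^4$,
\[
\|\Lambda v\|_{HS}^2\le C\big(1+\|\nabla u_1\|_{L^4}^2+\|\nabla u_2\|_{L^4}^2\big)\|v\|_V^2 .
\]
So {\bf H4} follows from \eqref{CHest} and Lemma~\ref{lem:H4}(b). Finally,
$(f(u_1)-f(u_2),w)_*=-(\vartheta(u_1)-\vartheta(u_2),w)_{L^2}$. The left-hand
side of {\bf H3} is therefore at most
\[
-2\|w\|_V^2+C\|w\|_H^2\le-2\|w\|_V^2+C\|w\|_V\|w\|_*\le C\|w\|_*^2 .\qedhere
\]
\end{proof}

\subsection{The two-dimensional Navier-Stokes equations}
Let $D$ be a smooth bounded planar domain with no-slip conditions, or the torus
$\mathbb T^2$ with zero mean. Let $H$ and $V$ be the usual solenoidal spaces,
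$\mathsf P$ the Leray projector and $\mathsf A$ the Stokes operator. Consider
\begin{equation}\label{NS}
\d u+[\nu\mathsf Au+\mathsf P(u\cdot\nabla)u]\,\d t=k\,\d t+B(u)\,\d W,
\end{equation}
where $\nu>0$, $k\in H$, and $B:H\to\HS(U,H)$ is bounded and Lipschitz.

\begin{corollary}\label{cor:NS}
For every $\nu>0$, Theorems~\ref{th:TV} and~\ref{th:core} apply to \eqref{NS}
with $\Theta(u)=C(1+\|u\|_V+\|u\|_{L^4}^4)$. In particular, $\cE$ is a core in
$L^1(\mu)$ for every invariant measure $\mu$. If $D=\mathbb T^2$ and
$\sup_{u\in V}\|B(u)\|_{\HS(U,V)}<\infty$, it is a core in $L^p(\mu)$ for every
invariant $\mu$ and every $p\in[1,\infty)$.
\end{corollary}
\begin{proof}
Let $\kappa$ be the Lipschitz constant of $B$, put $\lambda=1+\kappa^2/\nu$, and
use the norm $\|v\|_V^2=\lambda\|v\|_H^2+\|\nabla v\|_{L^2}^2$. Take $A=0$, and
let $f$ be the whole drift. Then {\bf H2} is clear, and {\bf H4} follows from
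Lemma~\ref{lem:H4}(b).

Let $w=u_1-u_2$ and $\phi=(\lambda+\mathsf A)^{-1}w$. We have
\[
(\mathsf Aw,w)_*=\|w\|_H^2-\lambda\|w\|_*^2,\qquad
\|B(u_1)-B(u_2)\|_{HS,*}^2\le\frac{\kappa^2}\lambda\|w\|_H^2\le\nu\|w\|_H^2 .
\]
Ladyzhenskaya's inequality and Stokes regularity give
$\|\nabla\phi\|_{L^4}\le C\|w\|_*^{1/2}\|w\|_H^{1/2}$. By H\"older's and Young's
inequalities,
\[
2\Big|\int_D(u_1\otimes u_1-u_2\otimes u_2):\nabla\phi\Big|
\le\nu\|w\|_H^2+C\big(\|u_1\|_{L^4}^4+\|u_2\|_{L^4}^4\big)\|w\|_*^2 .
\]
Together these prove {\bf H3}.

The required moments are standard (see \cite[Ch.~2]{KS}; the computations use
only the boundedness of $B$). It\^o's formula for $\|u\|_H^2$ and $\|u\|_H^4$
shows that $(1+\|u\|_H^2)\|u\|_V^2$ is integrable under every invariant measure.
Hence $\Theta\in L^1(\mu)$. On the torus $((u\cdot\nabla)u,\mathsf Au)_{L^2}=0$,
so It\^o's formula gives
$\E\|\nabla u(t)\|_{L^2}^{2n}\le e^{-c_nt}\|\nabla u(0)\|_{L^2}^{2n}+C_n$ with
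$c_n>0$. Thus $\|u\|_V$ has all moments under $\mu$.
\end{proof}

In a bounded domain and for $p=2$, the large viscosity condition of \cite{BDPD}
is thus replaced by $\int\|u\|_{L^4}^8\,\mu(\d u)<\infty$. We do not prove this
moment bound here.

\subsection{Diffusions in finite dimensions}
We close with two consequences in $V=H=\R^d$, with $A=0$. The first may overlap
with \cite{DPRcore}, and is included as an illustration. The second is a second
order counterpart of the uniqueness theorem of \cite{Seis}.

\begin{corollary}\label{cor:Rd}
{\bf (i)} If $f$ and $B$ are globally Lipschitz, then $C_c^\infty(\R^d)$ is a
core for the generator of the Feller semigroup of \eqref{spde} on $C_0(\R^d)$.

{\bf (ii)} Let $f$ and $B$ be bounded and time dependent, with
$\nabla f\in L^1(0,T;L^p)$ and $\nabla B\in L^2(0,T;L^{2p})$ for some $p>1$.
Then every weakly continuous distributional solution
$\rho\in L^\infty(0,T;L^1\cap L^{p'})$ of $\partial_t\rho=L_t^*\rho$, of any
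sign, satisfies $\|\rho_t\|_{L^1}\le\|\rho_0\|_{L^1}$.
\end{corollary}
\begin{proof}
(i) It suffices to show that a finite signed measure $m$ annihilating
$(1-L)C_c^\infty$ is zero. Since $m$ need not have moments, we move it to the
sphere. Put $[x]=(1+|x|^2)^{1/2}$ and $\Phi(x)=(2x,|x|^2-1)/[x]^2$. Then
\[
|D^j\Phi(x)|\le C[x]^{-1-j}\quad(j=1,2,3),\qquad
|\Phi(x)-\Phi(y)|=\frac{2|x-y|}{[x][y]} .
\]
Using cut-offs $\chi(x/n)$ and dominated convergence, we see that $m$
annihilates $(1-L)(\psi\circ\Phi)$ for every $\psi\in C^\infty(\R^{d+1})$.
Moreover, $L(\psi\circ\Phi)=(\tilde L\psi)\circ\Phi$, where the coefficients of
$\tilde L$ are given by $\tilde f\circ\Phi=L\Phi$ and
$\tilde B\circ\Phi=(D\Phi)B$.

These two functions of $x$ are $O([x]^{-1})$, with gradients $O([x]^{-2})$. Use
the gradient bound when $|x-y|\le\frac12\max\{[x],[y]\}$, and the size bound
otherwise. It follows that $\tilde f$ and $\tilde B$ are bounded and Lipschitz
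on $\Phi(\R^d)$. Proposition~\ref{prop:range}, with $\Theta$ constant on this
set, shows that the image of $m$ under $\Phi$ is zero. Hence $m=0$.

(ii) Let $\mathcal M$ be the Hardy-Littlewood maximal operator. Outside a null
set, a Sobolev function $h$ satisfies
$|h(x)-h(y)|\le C(\mathcal M|\nabla h|(x)+\mathcal M|\nabla h|(y))|x-y|$; see
\cite{CDL}. So {\bf H1--H4} hold with
$\Theta=C(1+\mathcal M|\nabla f|+(\mathcal M|\nabla B|)^2)$, set to $+\infty$ on
the exceptional set. The maximal inequality gives $I<\infty$ for
$m_t=\rho_t\,\d x$, and a cut-off gives \eqref{FP}. Apply Theorem~\ref{th:TV}.
\end{proof}

\appendix
\section{An approximation result}\label{app}

\begin{lemma}\label{lem:mild}
Assume {\bf H1--H2}, and let $(m_s)$ be a signed solution. Let $t\in[0,T]$,
$\varphi\in\cK_t$ and $\varphi_s:=\varphi\circ S_{t-s}$. Then
\begin{equation}\label{mild}
\int_V\varphi_s\,\d m_s=\int_V\varphi_0\,\d m_0
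+\int_0^s\!\!\int_VL_r^0\varphi_r\,\d m_r\,\d r\qquad\forall\,s\in[0,t].
\end{equation}
\end{lemma}
\begin{proof}
{\sc Step 1.} We first prove \eqref{mild} for $\varphi=e^{i\ip\cdot v}$ with
$v\in D(A')$. By dominated convergence, \eqref{FP} extends to all such
exponentials, in particular to $\varphi_\theta=e^{i\ip\cdot{S'_{t-\theta}v}}$.
Put $\Psi(r,\theta):=\int_V\varphi_\theta\,\d m_r$. It is absolutely continuous
in $r$, and of class $C^1$ in $\theta$ for almost every $r$, with partial
derivatives
\[
\Psi_1(r,\theta)=\int_VL_r\varphi_\theta\,\d m_r,\qquad
\Psi_2(r,\theta)=-\int_V\ip x{A'D\varphi_\theta(x)}\,m_r(\d x).
\]
For almost every $r$, both are continuous in $\theta$ and bounded by the
integrable function $C\int_V\Theta\,\d|m_r|$. Also, $\Psi(r,\cdot)$ is
continuous for every $r$, so $r\mapsto\Psi(r,r)$ is continuous. Integrate the
identity
\[
\frac{\Psi(r+\tau,r+\tau)-\Psi(r,r)}\tau
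=\frac1\tau\int_r^{r+\tau}\big[\Psi_1(\theta,r+\tau)+\Psi_2(r,\theta)\big]\,\d\theta
\]
over $r\in[0,s-\tau]$, and let $\tau\downarrow0$. Fubini's theorem and dominated
convergence give \eqref{mild}.

{\sc Step 2.} The operator $A$ does not appear in \eqref{mild}. By {\bf H2} and
dominated convergence, this identity passes from $\varphi^n$ to $\varphi$
provided that $|\varphi^n|$, $\|D\varphi^n\|_V$ and
$\|D^2\varphi^n\|_{\mathcal L(H)}$ are uniformly bounded and
\[
\varphi^n(x)\to\varphi(x),\quad
\ip k{D\varphi^n(x)}\to\ip k{D\varphi(x)},\quad
(D^2\varphi^n(x)h,h)_H\to(D^2\varphi(x)h,h)_H
\]
for all $x,h\in H$ and $k\in V^*$. Thus it holds for exponentials with any
$v\in V$. It then holds for $\psi(\ip\cdot{k_1},\dots,\ip\cdot{k_n})$ with
$k_i\in V$ and $\psi\in C_b^2(\R^n)$: cut $\psi$ off, extend it periodically,
and take Fej\'er sums.

{\sc Step 3.} Write $\|v\|_V=\|\mathcal Cv\|_H$, with $\mathcal C\ge1$
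self-adjoint on $H$ with domain $V$. Choose an orthonormal basis $(h_j)_j$ of
$H$ in which each vector lies in one of the spectral subspaces
$\mathbf 1_{[2^l,2^{l+1})}(\mathcal C)H$. The projections
$\Pi_nx=\sum_{j\le n}\ip x{h_j}h_j$ have norm at most $1$ on $H$ and at most $2$
on $V^*$, and converge strongly to the identity on both spaces. If
$\varphi\in\cK_t$, Lemma~\ref{lem:smooth} shows that
$\varphi^n=\varphi\circ\Pi_n$ is a cylindrical function of class $C_b^2$, and
that it converges to $\varphi$ in the sense of Step 2.
\end{proof}

\end{document}
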